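\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{The Degree Threshold for Zero-Sum Cycles in Regular Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Label the edges of a digraph by elements of a group of order $k\ge2$, and call a directed cycle zero-sum if its labels multiply, in order, to the identity. Sivashankar proved that every $d$-regular digraph has such a cycle when $d\ge e^3(k-1)$, and that $d=k$ need not suffice. We show that for prime $k$ the threshold is $k+O(\sqrt{k\log k})$, so the optimal constant is $1$. For all groups we lower $e^3\approx20.09$ to $6.18$. Without regularity, minimum outdegree $\delta$ and maximum indegree $\Delta$ force a zero-sum cycle once $\delta\ge Ck\log(2\Delta/\delta)$. Finally, for every composite $k$ we construct Eulerian digraphs of arbitrarily large minimum degree with no cycle of length divisible by $k$. This disproves a conjecture of Sivashankar and shows that the logarithm is necessary.
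\end{abstract}

\maketitle

\section{Introduction}

All digraphs are finite and nonempty and have no loops or parallel edges; opposite edges are allowed. Paths and cycles are directed and do not repeat vertices. We write $N^+(v)$ for the set of out-neighbours of $v$, $\delta^+$ for the minimum outdegree, and $\Delta^-$ for the maximum indegree. A digraph is \emph{Eulerian} if indegree equals outdegree at each vertex, and \emph{$d$-regular} if all these degrees equal $d$. The weak components of an Eulerian digraph are strongly connected. Logarithms are natural unless a base is shown.

Fix a group $\Gamma$ of order $k\ge2$ and a labelling $w:E(D)\to\Gamma$. The \emph{weight} $w(P)$ of a path or cycle $P$ is the product of its labels in the order of traversal. A cycle is \emph{zero-sum} if its weight is the identity. We write $\Z_k$ additively. When all labels equal $1\in\Z_k$, a cycle is zero-sum if and only if $k$ divides its length.

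Let $f(\Gamma)$ be the least integer such that every $\Gamma$-labelled $d$-regular digraph with $d\ge f(\Gamma)$ has a zero-sum cycle. Sivashankar~\cite[Theorem~3.1 and Proposition~6.2]{Siv} proved that
\begin{equation}\label{eq:known}
  f(\Gamma)\le\lceil e^3(k-1)\rceil
  \qquad\text{and}\qquad
  f(\Z_k)\ge k+1 .
\end{equation}
He conjectured that minimum indegree and outdegree $k+1$ suffice in every strongly connected digraph~\cite[Conjecture~7.1]{Siv}. We study the gap in~\eqref{eq:known} and the extent to which regularity is needed.

\subsection{Main results}

We prove the following.
\begin{itemize}
\item For prime $p$, Corollary~\ref{cor:prime} determines the threshold asymptotically:
\[
  p+1\le f(\Z_p)\le p+O\bigl(\sqrt{p\log p}\bigr).
\]
More generally, by Theorem~\ref{thm:prime}, a strongly connected $\Z_p$-labelled digraph with all indegrees and outdegrees in $[d,\Delta]$ has a zero-sum cycle if $d\ge p+13\sqrt{d\log\Delta}$.

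\item Theorem~\ref{thm:factor} shows that $\delta^+\ge(1+o(1))k$ suffices in an arbitrary $n$-vertex digraph, provided that $k$ has a prime factor $p$ with $\log n=o(p)$.

\item For every group, Theorem~\ref{thm:regular} gives a zero-sum cycle in every $d$-regular digraph with $d\ge6.18(k-1)$.

\item Theorem~\ref{thm:ratio} gives a zero-sum cycle in every digraph with $\delta^+\ge5000k\log(2\Delta^-/\delta^+)$.

\item Theorem~\ref{thm:counter} disproves Sivashankar's conjecture for every group of composite order. For such a group no minimum degree suffices, even among Eulerian digraphs.
\end{itemize}

The last two results settle \cite[Question~7.2]{Siv} for every exponent (Corollary~\ref{cor:alpha}). We do not prove the exact bound $k+1$. For composite $k$ and regular digraphs of unrestricted size, our best constant is $6.18$.

\subsection{Earlier results and proof strategy}

Friedland~\cite{Friedland} found even cycles in $7$-regular digraphs by comparing a determinant with a permanent. Thomassen~\cite{Tho92} proved the conjecture above for $k=2$. For general $k$, Alon and Linial~\cite{AL} used a random colouring and the local lemma; their argument needs $\delta^+$ of order $k\log(\delta^+\Delta^-)$. Sivashankar removed the logarithm for regular digraphs by extending Friedland's method to block matrices. For Eulerian digraphs with minimum degree $\delta$ and maximum degree $\Delta$, he obtained the sufficient condition $\delta\ge e^3(k-1)(\Delta/\delta)^2$~\cite[Theorem~5.1]{Siv}. We know of no later improvement of these bounds.

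Our proof for prime order uses no determinants, and has two parts. First, in a strongly connected set $K$ of minimum outdegree $p$ with no zero-sum cycle, every vertex $v$ is joined from some vertex $u$ by paths of all $p$ weights. We have no control over $u$. The second part therefore chooses $K$ and $v$ so that $v$ has a path to \emph{every} other vertex of $K$ with no internal vertex in $K$, at a cost of only $o(d)$ in the degree. One of these paths closes a zero-sum cycle.

Both parts have precedents. Enlarging a set of path weights step by step is the usual approach in complete digraphs~\cite{MS,CGHS,Diwan}, and our rule for choosing the next vertex resembles a maximum adjacency ordering~\cite{NI}. Maximising a connected set whose complement remains dense is a familiar device in undirected graphs~\cite{Tho81,KO}. The use of a degeneracy order to find paths that remove few neighbours of each vertex was suggested by the recent paper~\cite{Split} on splitting digraphs.

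Theorem~\ref{thm:regular} keeps Sivashankar's determinant--permanent comparison. It replaces his block matrix by a random scalar matrix, in the spirit of Godsil and Gutman~\cite{GG}. Theorem~\ref{thm:ratio} applies the local lemma to repeated random halvings, a technique used in~\cite{Alon,AMM}.

\subsection{Related work}

Thomassen~\cite{Tho85} showed that outdegree $\lfloor\log_2n\rfloor+1$ forces an even cycle on $n$ vertices, and that the logarithmic order is necessary. Gutin, Sudakov, and Yeo~\cite{GSY} gave examples in which the indegrees are also large. Those examples are not strongly connected, and Diwan~\cite{Diwan} asked whether strong connectivity makes a degree bound depending only on $k$ sufficient for $\Z_k$. Our counterexample builds on these constructions and gives a negative answer for composite $k$.

Zero-sum cycles in complete digraphs were introduced by Alon and Krivelevich~\cite{AK}. There $k+1$ vertices suffice for groups of odd order~\cite{CGHS}. Return paths that avoid a given set also appear in the work of Bai and Wu~\cite{BW} on heavy cycles in Eulerian digraphs.

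Section~2 constructs the two families of paths, and Section~3 derives the bounds with constant $1$. Section~4 treats arbitrary groups. Section~5 contains the counterexample, and Section~6 lists what remains open.

\section{Path weights and return paths}

We use the Chernoff--Hoeffding bounds and the following form of the local lemma~\cite{AS}. Suppose that each of finitely many events is determined by some of a family of independent random variables, has probability at most $q$, and shares variables with at most $N$ of the events, itself included. If $eqN\le1$, then with positive probability none of the events occurs.

\subsection{Paths of every weight}

The first lemma is the source of our restriction to primes.

\begin{lemma}\label{lem:step}
Let $p$ be prime, and let $D$ be a $\Z_p$-labelled digraph with no zero-sum cycle. Let $W\subseteq V(D)$, and let $A_x$, $x\in W$, be subsets of $\Z_p$, not all empty. Then there is $u\in W$ such that every in-neighbour $x\in W$ of $u$ satisfies
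\[
  \bigl|A_x\cup(w(xu)+A_u)\bigr|\ge\min\{p,|A_x|+1\}.
\]
\end{lemma}

\begin{proof}
Put $a:=\max_x|A_x|$ and $M:=\{x\in W:|A_x|=a\}$. If $a=p$, any $u\in M$ works, so assume $0<a<p$. Call an edge $xy$ inside $M$ \emph{tight} if $A_x=w(xy)+A_y$. A cycle $C$ of tight edges through $x$ would give $A_x=w(C)+A_x$. A nonempty proper subset of $\Z_p$ is fixed by no nonzero translation, so $C$ would be zero-sum.

Hence the tight edges form an acyclic digraph, and some $u\in M$ has no tight incoming edge. If $w(xu)+A_u\subseteq A_x$ for an in-neighbour $x\in W$, then the maximality of $a$ forces equality, and $xu$ is tight. This is impossible.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $p$ be prime, and let $D$ be a strongly connected $\Z_p$-labelled digraph with $\delta^+\ge p$ and no zero-sum cycle. For every vertex $v$ there is a vertex $u\ne v$ such that each element of $\Z_p$ is the weight of a path from $u$ to $v$.
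\end{lemma}

\begin{proof}
For a set $T\ni v$ and a vertex $x\notin T$, let $A_x(T)$ be the set of weights of paths from $x$ to $v$ whose vertices other than $x$ lie in $T$. We enlarge $T$ one vertex at a time, maintaining
\begin{equation}\label{eq:invariant}
  |A_x(T)|\ge\min\{p,|N^+(x)\cap T|\}\qquad(x\notin T).
\end{equation}
This holds for $T=\{v\}$. If $T\ne V(D)$, then strong connectivity shows that some $A_x(T)$ is nonempty. Apply Lemma~\ref{lem:step} to these sets, and add the resulting vertex $u$ to $T$. No set shrinks, and for each in-neighbour $x\notin T$ of $u$,
\[
  A_x(T\cup\{u\})\supseteq A_x(T)\cup\bigl(w(xu)+A_u(T)\bigr).
\]
Thus~\eqref{eq:invariant} is preserved. When a single vertex $u$ remains outside $T$, all its out-neighbours lie in $T$, and so $A_u(T)=\Z_p$.
\end{proof}

\subsection{Cores and sparse connecting sets}

In the rest of this section labels play no role. We fix a strongly connected digraph $D$ on a vertex set $V$, with all indegrees and outdegrees in $[d,\Delta]$, where $d$ and $\Delta$ are integers with $\Delta\ge d\ge2$. We put
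\begin{equation}\label{eq:m}
  m:=\bigl\lceil\sqrt{18d\log\Delta}\,\bigr\rceil
  \qquad\text{and assume that}\qquad d\ge3m+3 .
\end{equation}
These assumptions are unchanged when all edges are reversed.

A \emph{$t$-out-core} is a nonempty set $X\subseteq V$ in which every vertex has at least $t$ out-neighbours in $X$. A \emph{$t$-in-core} is defined in the same way with in-neighbours, and a \emph{$t$-core} is a set of either type. For $t\ge2$, removing one vertex from a $t$-core leaves a $(t-1)$-core of the same type.

\begin{lemma}\label{lem:sparse}
Let $T\subseteq V$, and suppose that $V\setminus T$ contains no $(d-m)$-in-core. Let $X$ be a $t$-core, where $m<t\le d$. Then there is $Z\subseteq V$ such that
\begin{enumerate}
\item[(i)] $X\setminus Z$ is a $(t-m)$-core of the same type as $X$, and
\item[(ii)] every vertex outside $T$ is the end of a path that starts in $T$ and has all its internal vertices in $Z$.
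\end{enumerate}
\end{lemma}

\begin{proof}
List $V\setminus T$ as $v_1,v_2,\ldots$ by repeatedly removing a vertex that has fewer than $d-m$ in-neighbours in the remaining part of $V\setminus T$. Then $v_i$ has more than $m$ in-neighbours in $T\cup\{v_1,\ldots,v_{i-1}\}$. Let $O_i$ be a set of $m$ of them. For $x\in X$, let $N_x\subseteq X$ be a set of $t$ out-neighbours or $t$ in-neighbours of $x$, according to the type of $X$.

Put each vertex in $Z$ independently with probability $\beta:=m/(6d)$. Then
\[
  \Pr(Z\cap O_i=\varnothing)\le e^{-m^2/(6d)},
  \qquad
  \Pr(|Z\cap N_x|\ge m)\le\binom dm\beta^m\le\Bigl(\frac e6\Bigr)^m\le e^{-m^2/(6d)}.
\]
By~\eqref{eq:m}, both probabilities are at most $\Delta^{-3}$. Each of the sets $O_i$ and $N_x$ has at most $\Delta$ elements, and each vertex lies in at most $2\Delta$ of these sets. Since $\Delta\ge6>2e$, the local lemma with $N=2\Delta^2$ gives a set $Z$ avoiding all these events.

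Every $x\in X$ then has more than $t-m$ of its chosen neighbours in $X\setminus Z$, which proves~(i). Every $v_i$ has an in-neighbour that lies in $T$ or is an earlier vertex $v_j\in Z$. Induction on $i$ proves~(ii).
\end{proof}

\subsection{Return paths}

Lemma~\ref{lem:sparse} needs a set whose complement has no core of nearly full degree. The next lemma shows that such a core allows a strongly connected set to grow.

\begin{lemma}\label{lem:ear}
Suppose that $D[R]$ is strongly connected and that $V\setminus R$ contains a $(d-m)$-core. Then there is $R'\supsetneq R$ such that $D[R']$ is strongly connected and $V\setminus R'$ contains a $(d-2m-2)$-core.
\end{lemma}

\begin{proof}
By reversing all edges if necessary, we may assume that the given core is an in-core. Choose a maximal set $T\supseteq R$ such that every vertex of $T$ is reachable from $R$ in $D[T]$ and $V\setminus T$ contains a $(d-m)$-in-core. Let $Y$ be such an in-core. Since $D$ is strongly connected, some vertex $x\notin T$ has an in-neighbour in $T$. By the maximality of $T$, the complement of $T\cup\{x\}$ contains no $(d-m)$-in-core.

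Apply Lemma~\ref{lem:sparse} to $T\cup\{x\}$ and the $(d-m-1)$-in-core $Y\setminus\{x\}$, and let $Z$ be the resulting set. Choose a vertex $y\notin R$ with an out-neighbour in $R$. By~(ii) and the choice of $T$, there is a directed walk from $R$ to $y$ inside $T\cup Z\cup\{x,y\}$. Add the vertices of this walk to $R$ to obtain $R'$. Then $D[R']$ is strongly connected and $y\in R'\setminus R$. By~(i), the set $Y\setminus(Z\cup\{x,y\})$ is a $(d-2m-2)$-in-core, and it is disjoint from $R'$.
\end{proof}

\begin{proposition}\label{prop:return}
After possibly reversing all edges of $D$, there are a set $K\subseteq V$ and a vertex $v\in K$ such that
\begin{enumerate}
\item[(i)] $D[K]$ is strongly connected and has minimum outdegree at least $d-3m-2$, and
\item[(ii)] for every $u\in K\setminus\{v\}$ there is a path from $v$ to $u$ with no internal vertex in $K$.
\end{enumerate}
\end{proposition}

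\begin{proof}
Choose a maximal set $R$ such that $D[R]$ is strongly connected and $V\setminus R$ contains a $(d-2m-2)$-core $X$. A single vertex has these properties, so $R$ exists. By Lemma~\ref{lem:ear}, the set $V\setminus R$ contains no $(d-m)$-core of either type. Reversing all edges if necessary, we may assume that $X$ is an out-core.

Apply Lemma~\ref{lem:sparse} to $R$ and $X$, obtaining $Z$. Let $K$ be a strong component of $D[X\setminus Z]$ with no edge to the rest of $X\setminus Z$. Then~(i) holds. Take a shortest path in $D$ from $K$ to $R$, and let $v$ be its first vertex. Given $u\in K\setminus\{v\}$, follow this path, continue inside $R$, and then follow a path from $R$ to $u$ with internal vertices in $Z$. The resulting walk from $v$ to $u$ has no internal vertex in $K$, and it contains the required path.
\end{proof}

\section{Bounds with the optimal constant}

\subsection{Groups of prime order}

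\begin{theorem}\label{thm:prime}
Let $p$ be prime, and let $d\le\Delta$ be positive integers with
\[
  d\ge p+13\sqrt{d\log\Delta}.
\]
Then every strongly connected $\Z_p$-labelled digraph with all indegrees and outdegrees in $[d,\Delta]$ contains a zero-sum cycle.
\end{theorem}

\begin{proof}
The hypothesis gives $\Delta\ge d\ge2$ and $d>169\log\Delta$. Hence $d>117$ and $\sqrt{d\log\Delta}>21$. With $m$ as in~\eqref{eq:m},
\[
  3m+2\le3\sqrt{18}\sqrt{d\log\Delta}+5\le13\sqrt{d\log\Delta},
\]
so $d-3m-2\ge p$. In particular, Proposition~\ref{prop:return} applies. Reversing all edges while keeping their labels does not change the weight of any cycle, so we may assume that $K$ and $v$ exist in the given digraph $D$.

Suppose that $D[K]$ has no zero-sum cycle. Lemma~\ref{lem:paths} gives a vertex $u\in K\setminus\{v\}$ with paths of all weights to $v$ in $D[K]$. Let $Q$ be a path from $v$ to $u$ with no internal vertex in $K$. Following $Q$ by a path in $D[K]$ of weight $-w(Q)$ produces a zero-sum cycle.
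\end{proof}

Applying the theorem to one component of a regular digraph, and using the lower bound in~\eqref{eq:known}, we obtain the following.

\begin{corollary}\label{cor:prime}
Let $p$ be prime. Every $\Z_p$-labelled $d$-regular digraph with $d\ge p+13\sqrt{d\log d}$ contains a zero-sum cycle. Consequently,
\[
  p+1\le f(\Z_p)\le p+O\bigl(\sqrt{p\log p}\bigr).
\]
\end{corollary}

\subsection{Orders with a large prime factor}

When the digraph is not too large, the return path can be built at the same time as the sets of weights. No assumption on indegrees is then needed, and this lets us pass to a subgroup.

\begin{lemma}\label{lem:small}
Let $p$ be prime, let $n\ge3$, and let $d$ be an integer with $d\ge p+8\sqrt{d\log n}$. Every $\Z_p$-labelled digraph with at most $n$ vertices and $\delta^+\ge d$ contains a zero-sum cycle.
\end{lemma}

\begin{proof}
Suppose not. After deleting edges and passing to a terminal strong component, we may assume that the digraph is strongly connected and that all outdegrees equal $d$. Put $m:=\lceil\sqrt{12d\log n}\rceil$. Since $\sqrt{d\log n}>8$, we have $d\ge p+2m$. Mark each vertex independently with probability $\beta:=m/(6d)$.

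We maintain a path $Q$, initially a single vertex $z_1$. The vertices outside $Q$ are \emph{live} or \emph{absorbed}, and initially all are live. For a live vertex $x$, let $A_x$ consist of all values
\[
  w(P)-w(Q[z_1,z]),
\]
where $z\in V(Q)$ and $P$ is a path from $x$ to $z$ whose internal vertices are absorbed. While live vertices remain, strong connectivity shows that these sets are not all empty. Choose a live vertex $u$ as in Lemma~\ref{lem:step}, by a fixed rule, and only then inspect its mark. If $u$ is marked and is an out-neighbour of the last vertex of $Q$, append it to $Q$. Otherwise absorb it. As in Lemma~\ref{lem:paths}, a live vertex $x$ with $j$ absorbed out-neighbours always satisfies $|A_x|\ge\min\{p,j\}$.

A given vertex has at least $m$ marked out-neighbours with probability at most $(e/6)^m\le n^{-2}$. For each $i\le n$, consider also the event that $m$ out-neighbours of the $i$th vertex of $Q$ are absorbed while it is the last vertex of $Q$. This requires $m$ newly inspected vertices to be unmarked, so it has probability at most $(1-\beta)^m\le n^{-2}$. Since $2n\cdot n^{-2}<1$, we can fix a marking for which none of these events occurs.

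Run the process until no live vertex remains, and let $u$ be the final vertex of $Q$. We claim that $u$ had at least $m$ live out-neighbours when it joined $Q$. This is clear if $u=z_1$. Otherwise $-w(Q[z_1,u])\notin A_u$ at that moment, since a path $P$ from $u$ to $z$ giving this value would form a zero-sum cycle with $Q[z,u]$. So $u$ had fewer than $p$ absorbed out-neighbours. It had at most $m$ out-neighbours on $Q$, because all vertices of $Q$ except $z_1$ are marked. The claim follows from $d\ge p+2m$.

All these live out-neighbours were later absorbed while $u$ was the last vertex of $Q$. This contradicts the choice of the marking.
\end{proof}

\begin{theorem}\label{thm:factor}
Let $\Gamma$ be a group of order $k$, and let $p$ be a prime dividing $k$. Every $\Gamma$-labelled digraph on $n$ vertices with
\[
  \delta^+\ge k\left(1+10\sqrt{\frac{\log n}{p}}\right)^{2}
\]
contains a zero-sum cycle.
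\end{theorem}

\begin{proof}
We have $n\ge3$, and we may assume that all outdegrees equal $\delta^+$. Let $H$ be a subgroup of order $p$. Choose $c(v)\in\Gamma$ independently and uniformly, and put $w'(uv):=c(u)w(uv)c(v)^{-1}$. The weights of a cycle under $w$ and $w'$ are conjugate.

Keep only the edges with $w'(uv)\in H$. Each outdegree is then binomial with mean $M:=\delta^+p/k$. By the Chernoff bound, it falls below $M-2\sqrt{M\log n}$ with probability at most $n^{-2}$. Thus, for some $c$, every outdegree is at least $d:=\lceil M-2\sqrt{M\log n}\rceil\le M$. The hypothesis says that $\sqrt M\ge\sqrt p+10\sqrt{\log n}$, so $M\ge p+10\sqrt{M\log n}$ and $d\ge p+8\sqrt{d\log n}$. Now apply Lemma~\ref{lem:small} to $H\cong\Z_p$.
\end{proof}

\section{Arbitrary groups}

\subsection{The regular case}

Let $D$ be a $\Gamma$-labelled digraph on $n$ vertices with adjacency matrix $A$. Choose $c(v)\in\Gamma$ independently and uniformly, and call an edge $uv$ \emph{matched} if $c(v)=c(u)w(uv)$. Define a random $n\times n$ matrix $Y$ by
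\[
  Y_{uv}:=
  \begin{cases}
    k-1,&uv\text{ is a matched edge},\\
    -1,&uv\text{ is an unmatched edge},\\
    0,&uv\notin E(D).
  \end{cases}
\]
The first identity below is a scalar form of \cite[Lemma~2.3]{Siv}. The second evaluates the mean of the bound given by Hadamard's inequality.

\begin{lemma}\label{lem:identities}
If $D$ has no zero-sum cycle, then for every real $x$,
\[
  \E\det(I-xY)=\per(I+xA),
  \qquad
  \E\prod_u\Bigl(1+x\sum_vY_{uv}\Bigr)=\det(I-xA).
\]
\end{lemma}

\begin{proof}
Let $F$ be a set of edges with distinct tails, and write $Y_F$ for the product of the corresponding entries of $Y$. If $F$ is not a union of vertex-disjoint cycles, some tail $u$ is not the head of any edge of $F$. Averaging over $c(u)$ then gives $\E Y_F=0$.

Next let $C$ be a cycle of length $\ell$. A proper subset $S$ of its edges is entirely matched with probability $k^{-|S|}$. The whole of $C$ is never matched, because it is not zero-sum. Expanding $Y_C=\prod_{e\in C}(k\mathbf 1_{\{e\text{ matched}\}}-1)$ gives
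\[
  \E Y_C=\sum_{S\subsetneq E(C)}(-1)^{\ell-|S|}=-1 .
\]
Vertex-disjoint cycles contribute independently. Hence, with $\mathcal C$ ranging over all collections of vertex-disjoint cycles, including the empty one,
\begin{align*}
  \E\det(I-xY)&=\E\sum_{\mathcal C}\prod_{C\in\mathcal C}\bigl(-x^{|C|}Y_C\bigr)
   =\sum_{\mathcal C}\prod_{C\in\mathcal C}x^{|C|}=\per(I+xA),\\
  \E\prod_u\Bigl(1+x\sum_vY_{uv}\Bigr)&=\sum_Fx^{|F|}\,\E Y_F
   =\sum_{\mathcal C}\prod_{C\in\mathcal C}\bigl(-x^{|C|}\bigr)=\det(I-xA).\qedhere
\end{align*}
\end{proof}

As in~\cite{Siv}, the lower bound comes from an inequality of Gurvits~\cite{Gurvits}. If $P$ is a nonnegative square matrix and $Q$ is a doubly stochastic matrix whose support lies in that of $P$, then
\begin{equation}\label{eq:bethe}
  \per P\ge\prod_{Q_{ij}>0}\Bigl(\frac{P_{ij}}{Q_{ij}}\Bigr)^{Q_{ij}}(1-Q_{ij})^{1-Q_{ij}}.
\end{equation}

\begin{theorem}\label{thm:regular}
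Let $\Gamma$ be a group of order $k\ge2$. Every $\Gamma$-labelled $d$-regular digraph with $d\ge6.18(k-1)$ contains a zero-sum cycle.
\end{theorem}

\begin{proof}
Suppose not, and put
\[
  x:=\frac5d,\qquad B:=1+x^2d(k-1),\qquad s:=\frac{x^2(k-2)}{B}.
\]
On every edge we have $Y_{uv}^2=(k-1)+(k-2)Y_{uv}$. Row $u$ of $I-xY$ therefore has squared norm $B(1+s\sum_vY_{uv})$. Lemma~\ref{lem:identities}, the Cauchy--Schwarz inequality, and Hadamard's inequality give
\[
  \bigl(\per(I+xA)\bigr)^2\le\E\bigl[\det(I-xY)^2\bigr]\le B^n\det(I-sA).
\]
Since $0\le sd<1$, we have $\det(I-sA)=\exp\bigl(-\sum_{j\ge1}s^j\tr(A^j)/j\bigr)\le1$. So $\per(I+xA)\le B^{n/2}$.

Now apply~\eqref{eq:bethe} with $P=I+xA$ and $Q=\frac15I+\frac4{5d}A$. Since $(1-y)^{1-y}\ge e^{-y}$ for $0\le y<1$, each row contributes at least
\[
  5^{1/5}\Bigl(\frac45\Bigr)^{4/5}\Bigl(\frac{25}4\Bigr)^{4/5}e^{-4/5}=5e^{-4/5}.
\]
Hence $25e^{-8/5}\le B=1+25(k-1)/d$. This gives $(k-1)/d>0.16189>1/6.18$, a contradiction.
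\end{proof}

\subsection{Unequal degrees}

\begin{theorem}\label{thm:ratio}
Let $\Gamma$ be a group of order $k\ge2$. Every $\Gamma$-labelled digraph with $\delta^+\ge1$ and
\[
  \delta^+\ge5000\,k\log\frac{2\Delta^-}{\delta^+}
\]
contains a zero-sum cycle.
\end{theorem}

\begin{proof}
Put $\rho:=\Delta^-/\delta^+\ge1$, and delete edges so that all outdegrees equal $\delta^+$. Let $G$ be the digraph on $V(D)\times\Gamma$ with an edge from $(u,g)$ to $(v,gw(uv))$ for each $uv\in E(D)$ and $g\in\Gamma$. Call the sets $\{v\}\times\Gamma$ \emph{fibres}. The out-neighbours of a vertex of $G$ lie in distinct fibres, and so do its in-neighbours. A cycle of $G$ that meets each fibre at most once projects to a zero-sum cycle of $D$.

Set
\[
  r:=\lceil\log_2k\rceil,\qquad b:=\frac{\delta^+}{2^r}\ge2500\log(2\rho),\qquad
  \eta_j:=\frac14\Bigl(\frac34\Bigr)^j,\qquad s_j:=\sum_{i=j+1}^r\eta_i<\frac34 .
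\]
For $j=r,r-1,\ldots,0$, we construct a nonempty induced subdigraph $G_j$ of $G$ with the following properties.
\begin{enumerate}
\item[(a)] Each fibre contains at most $2^j$ vertices of $G_j$.
\item[(b)] Every outdegree in $G_j$ lies between $(1-s_j)2^jb$ and $(1+s_j)2^jb$.
\item[(c)] Every indegree in $G_j$ is at most $(1+s_j)2^j\rho b$.
\end{enumerate}
Then $G_0$ has positive minimum outdegree, and any of its cycles proves the theorem.

Take $G_r:=G$. Given $G_j$ with $j\ge1$, split its vertices in each fibre into at most $2^{j-1}$ blocks of size one or two. Independently for each block, keep one uniformly chosen vertex of a pair, and keep a singleton with probability $1/2$.

Call a vertex of $G_j$ \emph{bad} if the number of its kept out-neighbours differs from its mean by more than $\eta_j2^{j-1}b$, or the number of its kept in-neighbours exceeds its mean by more than $\eta_j2^{j-1}\rho b$. Both numbers are sums of independent fair bits. By Hoeffding's inequality, a vertex is bad with probability at most
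\[
  3\exp\bigl(-\eta_j^22^jb/4\bigr)=3\exp\bigl(-(9/8)^jb/64\bigr).
\]
Each vertex has at most $L:=2^{j+2}\rho b$ neighbours. So each of these events depends on at most $L$ blocks, and each block affects at most $2L$ events. The local lemma with $N=2L^2$ applies provided that
\[
  (9/8)^jb/64\ge\log(96e)+j\log4+2\log\rho+2\log b .
\]
This inequality holds because $(9/8)^j\ge1+j/8$, $b>1700$, and $2\log\rho\le b/1250$. When no vertex is bad, the kept vertices induce the required digraph $G_{j-1}$.
\end{proof}

\section{A sharpness construction}

We begin with a version of Thomassen's digraphs of large outdegree with no even cycle~\cite{Tho85}.

\begin{lemma}\label{lem:base}
For every $d\ge1$ there are a strongly connected digraph $F$ with at most $4^d$ vertices and all outdegrees equal to $d$, and a function $\omega:V(F)\to\{0,1\}$, such that every cycle of $F$ has exactly one vertex $v$ with $\omega(v)=1$.
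\end{lemma}

\begin{proof}
For $x\in\{0,1\}^{2d}$ and $1\le i\le2d$, draw an edge of \emph{index} $i$ from $x$ to
\[
  (x_1,\ldots,x_{i-1},1-x_i,0,\ldots,0).
\]
Call it a \emph{back edge} if $x_i=1$. An edge entering the set of strings with a given prefix $\pi$ must end at $\pi0\cdots0$.

Let $C$ be a cycle, and let $i$ be the first coordinate that is not constant on $C$. Then $C$ has no edge of index less than $i$, and it has a back edge of index $i$. This back edge is unique, since its head is determined. Suppose that $C$ also has a back edge of index $j>i$. Both ends of that edge have the same prefix $\pi$ of length $j-1$, and its head is $\pi0\cdots0$. Since $C$ also visits strings without this prefix, it enters $\pi0\cdots0$ a second time, which is impossible. Thus $C$ has exactly one back edge.

At each vertex keep $d$ outgoing edges, either all back edges or all non-back edges, and set $\omega=1$ in the first case and $\omega=0$ in the second. Let $F$ be a terminal strong component of the resulting digraph.
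\end{proof}

Following~\cite{GSY}, we obtain large indegrees by adding a reversed copy. To make the result Eulerian, we first spread the imbalance of $F$ thinly enough for one extra vertex to correct it.

\begin{theorem}\label{thm:counter}
Let $k$ be composite and $d\ge1$. There is a strongly connected Eulerian digraph $D$ with minimum degree $d$ and maximum degree at most $d^24^d$ such that
\begin{enumerate}
\item[(i)] $D$ has no cycle of length divisible by $k$, and
\item[(ii)] for every group $\Gamma$ of order $k$, some $\Gamma$-labelling of $D$ has no zero-sum cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ be a divisor of $k$ with $1<a<k$, and take $F$ and $\omega$ from Lemma~\ref{lem:base}.

\medskip\noindent\emph{The construction.}
For $v\in V(F)$, let $i_v\ge1$ be its indegree in $F$, and choose an integer $\ell_v>ki_v+1$ with
\[
  \ell_v+1\equiv a\,\omega(v)\pmod k .
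\]
Take new pairwise disjoint sets $U_{v,2},\ldots,U_{v,\ell_v}$ of size $d$. Define a digraph $G$ on these sets together with $V(F)$ by including, for each $v$, all edges
\begin{itemize}
\item from $U_{v,j}$ to $U_{v,j+1}$, for $2\le j<\ell_v$;
\item from $U_{v,\ell_v}$ to the $d$ out-neighbours of $v$ in $F$;
\item from $v$ to $U_{v,j}$, for $j=k+1,2k+1,\ldots,i_vk+1$.
\end{itemize}
Let $T$ be the union of the sets $U_{v,j}$ that receive edges of the third kind. In $G$, each $v\in V(F)$ has indegree and outdegree $di_v$. Every new vertex has outdegree $d$. Its indegree is $0$ if it lies in some $U_{v,2}$, is $d+1$ if it lies in $T$, and is $d$ otherwise.

Let $G'$ be a disjoint copy of $G$ with all edges reversed, and write $x'$ for the copy of $x$. Form $D$ from $G$, $G'$, and a new vertex $h$ by adding all edges from $U'_{v,2}$ to $U_{v,2}$ for each $v$, and the edges $xh$ and $hx'$ for each $x\in T$. The degree counts above show that $D$ is Eulerian with minimum degree $d$. Its maximum degree is that of $h$, namely $|T|=d^2|V(F)|\le d^24^d$. It is weakly connected, and hence strongly connected.

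\medskip\noindent\emph{Cycle lengths.}
There is no edge from $G$ to $G'$, so a cycle avoiding $h$ lies in $G$ or in $G'$. A cycle of $G$ visits the vertices of a cycle of $F$ in order. Its segment from $v$ to the next vertex of $F$ has length $\ell_v-j+2$ for some $j\equiv1\pmod k$, and this is congruent to $a\,\omega(v)$ modulo $k$. Hence every cycle of $G$, and likewise of $G'$, has length congruent to $a$ modulo $k$.

For cycles through $h$, define $\phi:V(D)\setminus\{h\}\to\Z_a$ by
\[
  \phi=0\text{ on }V(F),\qquad \phi=j\text{ on }U_{v,j},\qquad \phi(x')=3-\phi(x).
\]
Every edge of $D-h$ increases $\phi$ by $1$. The out-neighbours of $h$ have $\phi=2$, and its in-neighbours have $\phi=1$. A cycle through $h$ therefore has length congruent to $-1+2=1$ modulo $a$. This proves~(i).

\medskip\noindent\emph{Other groups.}
Let $H$ be a subgroup of $\Gamma$ of prime order. It is proper, because $k$ is composite. Choose a nonidentity element $g\in H$ and an element $g'\notin H$. Give the label $g$ to the edges of $G$ leaving a vertex $v\in V(F)$ with $\omega(v)=1$, and to their copies in $G'$. Give the label $g'$ to the edges leaving $h$, and the identity label to all other edges. A cycle avoiding $h$ has weight $g$, while a cycle starting at $h$ has weight in $g'H$. Neither is the identity.
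\end{proof}

These digraphs satisfy $\delta\ge\frac13\log(2\Delta/\delta)$. So for each fixed composite $k$, the dependence on the degree ratio in Theorem~\ref{thm:ratio} is optimal up to a constant factor. Sivashankar asked whether the exponent $2$ in his Eulerian theorem can be lowered~\cite[Question~7.2]{Siv}. We can now say exactly how far.

\begin{corollary}\label{cor:alpha}
Let $\alpha\ge0$. The following statement holds if and only if $\alpha>0$. There is a constant $C_\alpha$ such that every Eulerian digraph with minimum degree $\delta\ge1$ and maximum degree $\Delta$ satisfying $\delta^{1+\alpha}/\Delta^\alpha\ge C_\alpha k$ has a zero-sum cycle under every labelling by a group of order $k\ge2$.
\end{corollary}

\begin{proof}
For $\alpha>0$, use Theorem~\ref{thm:ratio} and the inequality $\log y\le y^\alpha/\alpha$. For $\alpha=0$, use Theorem~\ref{thm:counter} with $k=4$.
\end{proof}

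\section{Discussion and open problems}

Prime and composite orders behave differently in strongly connected digraphs. For prime $p$, Theorem~\ref{thm:prime} confirms Sivashankar's conjecture asymptotically whenever the maximum degree is $e^{o(p)}$, while for composite orders the conjecture fails outright. The prime case in full remains open.

\begin{question}
Let $p$ be an odd prime. Does every strongly connected $\Z_p$-labelled digraph with minimum indegree and outdegree at least $p+1$ contain a zero-sum cycle? Does some bound depending only on $p$ suffice?
\end{question}

Our counterexamples have very unequal degrees, so they do not bear on the regular case. There the obstacle to our method is that Lemma~\ref{lem:step} fails when the sets $A_x$ are unions of cosets of a nontrivial proper subgroup.

\begin{question}
Is $f(\Gamma)\le(1+o(1))|\Gamma|$ for all finite groups $\Gamma$? Is it always true that $f(\Gamma)\le|\Gamma|+1$?
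\end{question}

Finally, Theorem~\ref{thm:ratio} has the right order when the degree ratio is bounded and when $k$ is a fixed composite number. We do not know whether $\delta^+\ge C\bigl(k+\log(\Delta^-/\delta^+)\bigr)$ suffices for an absolute constant $C$.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{The strong chromatic number of a graph}, Random Structures Algorithms \textbf{3} (1992), 1--7.

\bibitem{AK} N. Alon and M. Krivelevich, \emph{Divisible subdivisions}, J. Graph Theory \textbf{98} (2021), 623--629.

\bibitem{AL} N. Alon and N. Linial, \emph{Cycles of length $0$ modulo $k$ in directed graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 114--119.

\bibitem{AMM} N. Alon, C. McDiarmid, and M. Molloy, \emph{Edge-disjoint cycles in regular directed graphs}, J. Graph Theory \textbf{22} (1996), 231--237.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

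\bibitem{BW} H. Bai and X. Wu, \emph{A proof of the Bollob\'as--Scott conjecture on heavy cycles}, arXiv:2612.21974 (2026).

\bibitem{CGHS} R. Campbell, J. P. Gollin, K. Hendrey, and R. Steiner, \emph{Optimal bounds for zero-sum cycles. I. Odd order}, J. Combin. Theory Ser. B \textbf{173} (2025), 246--256.

\bibitem{Diwan} A. A. Diwan, \emph{Cycles of weight divisible by $k$}, arXiv:2407.01198 (2024).

\bibitem{Friedland} S. Friedland, \emph{Every $7$-regular digraph contains an even cycle}, J. Combin. Theory Ser. B \textbf{46} (1989), 249--252.

\bibitem{GG} C. D. Godsil and I. Gutman, \emph{On the matching polynomial of a graph}, in Algebraic Methods in Graph Theory (Szeged, 1978), North-Holland, 1981, 241--249.

\bibitem{Gurvits} L. Gurvits, \emph{Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation}, arXiv:1106.2844 (2011).

\bibitem{GSY} G. Gutin, B. Sudakov, and A. Yeo, \emph{Note on alternating directed cycles}, Discrete Math. \textbf{191} (1998), 101--107.

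\bibitem{KO} D. K\"uhn and D. Osthus, \emph{Partitions of graphs with high minimum degree or connectivity}, J. Combin. Theory Ser. B \textbf{88} (2003), 29--43.

\bibitem{Split} \emph{A linear bound for a digraph splitting problem of Alon}, arXiv:2612.24977 (2026).

\bibitem{MS} T. M\'esz\'aros and R. Steiner, \emph{Zero-sum cycles in complete digraphs}, European J. Combin. \textbf{98} (2021), 103399.

\bibitem{NI} H. Nagamochi and T. Ibaraki, \emph{Computing edge-connectivity in multigraphs and capacitated graphs}, SIAM J. Discrete Math. \textbf{5} (1992), 54--66.

\bibitem{Siv} V. Sivashankar, \emph{Zero-sum cycles in regular digraphs}, arXiv:2608.14515 (2026).

\bibitem{Tho81} C. Thomassen, \emph{Nonseparating cycles in $k$-connected graphs}, J. Graph Theory \textbf{5} (1981), 351--354.

\bibitem{Tho85} C. Thomassen, \emph{Even cycles in directed graphs}, European J. Combin. \textbf{6} (1985), 85--89.

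\bibitem{Tho92} C. Thomassen, \emph{The even cycle problem for directed graphs}, J. Amer. Math. Soc. \textbf{5} (1992), 217--229.

\end{thebibliography}

\end{document}
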